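\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\T}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator\val{val}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Tropical Severi varieties with three or more nodes]{Tropical Severi varieties of univariate polynomials with three or more nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, as a set, the tropical Severi variety of univariate polynomials of degree $n$ with three double roots. This extends the theorem of Dickenstein, Herrero and Tabera on two double roots. The cones are built from nine types of cells, and they involve a new, quadratic kind of hidden tie. Two of the new types depend on an algebraic condition on the cell that is independent of $n$. For an arbitrary number $\delta$ of double roots, we prove that the tropical Severi variety contains every cone of codimension $\delta$ of the secondary fan that avoids finitely many cells, up to translation.
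\end{abstract}

\maketitle

\section{Introduction}

Severi varieties parametrize hypersurfaces with a prescribed number of nodes. Since Mikhalkin's correspondence theorem \cite{Mi}, tropical geometry has been one of the main tools for studying them. With one node, the tropicalized Severi variety is the tropical discriminant of \cite{DFS}, which consists of cones of the secondary fan \cite{GKZ}. With more nodes the secondary fan is no longer enough, as Katz \cite{Ka} and Yang \cite{Ya} observed for plane curves.

Dickenstein, Herrero and Tabera \cite{DHT} settled the case of univariate polynomials with two double roots. Their answer has two parts. The first consists of the secondary cones of codimension two that avoid five exceptional configurations. The second consists of cones with a \emph{hidden tie}, a coincidence between two points above the Newton diagram that is governed by a congruence.

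The codimension two strata of sparse discriminants have also been studied through Esterov's Pl\"ucker formulas \cite{Es} and through the Newton polytope of the Morse discriminant \cite{Vo,EV}. Recently Esterov, Vladimirov and Yuran \cite{EVY} found the transversal singularities along these strata, for suitable supports with at least six points. They point out that smaller supports behave sporadically. We know of no earlier description of the univariate tropical Severi variety for three or more nodes.

Let $n\ge 2\delta$, and let $Sev_n^\delta$ be the closure of the set of polynomials of degree $n$ with $\delta$ double roots, in characteristic zero. Its tropicalization $\T(Sev_n^\delta)\subset\R^{n+1}$ is a rational fan of pure codimension $\delta$. A vector $w\in\R^{n+1}$ induces a marked subdivision $\Pi_w$ of $\{0,\dots,n\}$.

In Definition~\ref{def:types} we single out nine types of cells of $\Pi_w$. A cell of type I accounts for one node. Types II and III account for two nodes and come from \cite{DHT}. Types IV--VIII and S account for three nodes. Our first result is the following.

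\begin{theorem}\label{thm:three}
Let $n\ge 6$. Then $\T(Sev_n^3)$ is the closure of the set of $w$ for which $\Pi_w$ has
\begin{itemize}
\item three cells of type I, or
\item a cell of type I and another cell of type II or III, or
\item a cell of type IV, V, VI, VII, VIII or S.
\end{itemize}
\end{theorem}

The second result extends the first part of the answer of \cite{DHT} to any number of nodes. A finite set of integers is \emph{primitive} if the differences of its elements have gcd $1$. Its \emph{length} is the largest of these differences.

\begin{theorem}\label{thm:all}
For each $m\ge3$ there is a number $N(m)$ with the following property, valid for all $n$ and $\delta$. Let $\Pi$ be a regular subdivision of $\{0,\dots,n\}$ with $\delta$ marked points, in which every primitive marked cell $\sigma$ has length at least $N(|\sigma|)$. Then the secondary cone of $\Pi$ is contained in $\T(Sev_n^\delta)$.
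\end{theorem}

Three things are left open. We do not classify the cones with hidden ties for $\delta\ge4$. Our proof gives no value for $N(m)$, so the list of five-point cells excluded from type IV is shown to be finite but is not written out in full. Finally, type S is defined through quadrinomials with three essentially different double roots, and we do not know whether these exist. Theorem~\ref{thm:three} holds either way, and Remark~\ref{rem:sporadic} shows that no description of $\T(Sev_n^3)$ can avoid this question.

One inclusion of Theorem~\ref{thm:three} is Theorem~\ref{thm:nec}. The other follows from Propositions~\ref{prop:secondary}, \ref{prop:ties}, \ref{prop:V} and \ref{prop:IV}. Theorem~\ref{thm:all} follows from Proposition~\ref{prop:secondary} and Theorem~\ref{thm:finite}.

Where \cite{DHT} uses valuations of minors, we expand critical values in power series. Section~\ref{sec:lift} contains these tools and Section~\ref{sec:cones} defines the cones. Sections~\ref{sec:nec} and~\ref{sec:suf} prove the two inclusions, and Section~\ref{sec:exc} proves the finiteness statement. The appendix contains a lemma on pentanomials.

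\section{Results on lifting and critical values}\label{sec:lift}

Since $Sev_n^\delta$ is defined over $\mathbb Q$, we may work over the Puiseux field $\K=\C\{\!\{t\}\!\}$. We write $\cO$ for its valuation ring and $\m$ for the maximal ideal. The rational points of a tropical variety are the valuations of the $\K$-points of the variety \cite{MS}.

Put $\theta=x\,d/dx$. A \emph{node} is a nonzero multiple root. The words double and triple refer to exact multiplicities. A zero of a system of $r$ equations is \emph{proper} if the zero set has codimension $r$ at that point.

\begin{lemma}\label{lem:lift}
\begin{itemize}
\item[(a)] Let $\Psi_1,\dots,\Psi_r\in\C[[t^{1/N},y_1,\dots,y_m]]$. If $y=0$ is a proper zero of the system obtained by setting $t=0$, then the $\Psi_i$ have a common zero in $\m^m$.
\item[(b)] If holomorphic systems $\Phi_\nu$ converge locally uniformly to $\Phi$, then every proper zero of $\Phi$ is a limit of proper zeros of the $\Phi_\nu$.
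\end{itemize}
\end{lemma}

\begin{proof}
After adding linear equations, the zero is isolated and there are as many equations as unknowns. In (a), Krull's theorem gives a formal curve of zeros. It is not contained in $t=0$, and its normalization is a Puiseux solution. In (b), Rouch\'e's theorem gives zeros of $\Phi_\nu$ in a small ball and none on its boundary, so these zeros are isolated.
\end{proof}

We often use (a) as follows. Give the variables of some power series positive rational weights. If the initial forms have a proper zero in the torus, then the series have a zero with these valuations and these leading coefficients.

Let $\cA$ be a finite interval of integers and let $G\in\C[x^{\pm1}]$ be supported in $\cA$. Put $\e=\sum_{k\in\cA}\e_kx^k$. Near a double root $\xi\neq0$ of $G$, the function $G+\e$ has a unique critical point. Its critical value is a power series in the $\e_k$:
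\begin{equation}\label{eq:V}
V_\xi=\e(\xi)-\frac{(\theta\e(\xi))^2}{2\,\theta^2G(\xi)}+O(\e^3).
\end{equation}
The derivative $\partial V_\xi/\partial\e_k$ is the $k$-th power of the critical point. For $\e_k\in\m$, the polynomial $G+\e$ has a node with residue $\xi$ if and only if $V_\xi=0$.

If $G(\zeta x)=G(x)$, then $V_{\zeta\xi}(\e)=V_\xi(\e(\zeta x))$. Hence there are power series $U_k$ with
\begin{equation}\label{eq:diff}
V_{\zeta\xi}-V_\xi=\sum_{\zeta^k\ne1}\e_kU_k,\qquad U_k(0)=(\zeta^k-1)\xi^k .
\end{equation}

Now let $\xi_1,\xi_2,\xi_3$ be distinct nonzero double roots of $G$. Put $V_s=V_{\xi_s}$ and $\rho_s=-\theta^2G(\xi_s)$. For a Laurent polynomial $P$ put $[P]=(P(\xi_s)/\rho_s)_s\in\C^3$, so that $[\theta^2G]=-\one$, where $\one=(1,1,1)$. Given $\lambda\in\C^3$ with distinct entries, let
\[Z=\{k\in\cA:\ [x^k]\in\langle\one,\lambda\rangle\}.\]
Suppose that there are numbers $\nu_k$, for $k\in Z$, such that
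\begin{equation}\label{eq:nu}
[\theta P]\in\Big(\sum\nu_kp_k\Big)\lambda+\C\one
\quad\text{whenever } P=\sum_{k\in Z}p_kx^k \text{ and } [P]=0 .
\end{equation}
Put $Z'=\{k\in Z:\nu_k=0\}$.

\begin{lemma}\label{lem:quad}
Assume that $G$ is supported in $Z'$, and that $i,i'\in Z'$ are such that $[x^i]$ and $[x^{i'}]$ are independent. Then $V_1=V_2=0$ determines $\e_i,\e_{i'}$ as power series in the other $\e_k$. After this substitution, $V_3$ is a nonzero constant multiple of a series
\[\Psi=\sum_{k\notin Z}\e_kU_k+\sum_{k,l\in Z\setminus Z'}\e_k\e_lU_{kl},\qquad U_k(0)\ne0,\quad U_{kl}(0)=\nu_k\nu_l .\]
\end{lemma}

\begin{proof}
The first claim is the implicit function theorem, since $\lambda_1\neq\lambda_2$. Let $S$ be the smooth germ $V_1=V_2=0$. Choose $\mu_1,\mu_2,\mu_3$ with $\sum\mu_s=\sum\mu_s\lambda_s=0$ and $\sum\mu_s\lambda_s^2=2$. They are all nonzero. Let $\Psi$ be the restriction of $\sum\mu_sV_s/\rho_s$ to $S$. By \eqref{eq:V}, $\Psi$ has a linear term in $\e_k$ exactly when $k\notin Z$.

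Now set $\e_k=0$ for $k\notin Z$. On $S$ we have $[\e]=0$ to first order. By \eqref{eq:V} and \eqref{eq:nu}, the quadratic part of $\Psi$ is therefore $(\sum\nu_k\e_k)^2$. It remains to show that $\Psi$ and its first derivatives vanish on $S'=S\cap\{\e_k=0\text{ for }k\notin Z'\}$.

By \eqref{eq:nu}, the polynomials supported in $Z'$ with nodes at all three $\xi_s$ form a linear space of codimension three in $\C^{Z'}$. This space does not contain $\theta G$. Its images under the rescalings of $x$ thus form a smooth germ of codimension two, which is contained in $S'$ and hence equals $S'$. At a point of $S'$ the nodes are $c\xi_s$ for some $c$. So $\Psi=0$ there, and the differential of $\sum\mu_sV_s/\rho_s$ kills every $x^k$ with $k\in Z$.
\end{proof}

\section{Defining the cones}\label{sec:cones}

\subsection{Notation and basic facts}

Let $\cA=\{0,\dots,n\}$ and $w\in\R^{n+1}$. A \emph{cell} $\sigma$ of $\Pi_w$ is the set of all $k$ such that $(k,w_k)$ lies on a given lower edge of the Newton diagram. The points of $\sigma$ other than its endpoints are \emph{marked}, and so is $\sigma$ if it has such points.

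The \emph{height} $u_k\ge0$ of $k$ over $\sigma$ is the vertical distance from $(k,w_k)$ to the line of that edge. We write $g=g(\sigma)$ for the gcd of the differences of $\sigma$. An \emph{orbit} is an orbit of the $g$-th roots of unity in $\C^*$.

When a cell $\sigma$ is under discussion, we translate $\cA$ so that $\min\sigma=0$. We also rescale $x$ and $f=\sum c_kx^k$ so that $\val c_k=u_k$. Then $f=G+\e$, where $G$ is a complex polynomial with support $\sigma$ and all $\e_k\in\m$. The roots of $f$ that \emph{belong to} $\sigma$ are those of valuation zero. Their residues are the roots of $G$, counted with multiplicity.

\begin{lemma}\label{lem:indep}
Let $\sigma=\sigma_1,\dots,\sigma_m$ be distinct cells of $\Pi_w$, and let $k\ne l$ lie outside $\sigma$. Then $u_k-u_l$ does not vanish identically on the space of vectors that are affine on each $\sigma_s$.
\end{lemma}

\begin{proof}
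If $k$ or $l$ lies in no $\sigma_s$, its coordinate is free. Otherwise we may assume by symmetry that $k>l$ and $k>\max\sigma$. Adding the function $j\mapsto\max(0,j-\max\sigma)$ then changes $u_k-u_l$.
\end{proof}

For $|\sigma|=m$ and $i\in\sigma$, put $\pi_i=\prod_{j\in\sigma\setminus i}(i-j)$. By Lagrange interpolation, $G=\sum_{i\in\sigma}c_ix^i$ vanishes to order at least $r$ at $\xi\ne0$ if and only if
\begin{equation}\label{eq:lagrange}
c_i\pi_i\xi^i=L(i)\quad(i\in\sigma)\qquad\text{for a polynomial $L$ of degree at most } m-1-r .
\end{equation}
So all multiplicities are at most $m-1$. Up to rescaling $G$ and $x$, exactly one polynomial reaches this bound, and it has full support. The nodes of a trinomial form a single orbit.

The next lemma is close to results in \cite[Section 2]{EVY}.

\begin{lemma}\label{lem:four}
Let $G$ have support $\sigma$, with $|\sigma|=4$.
\begin{itemize}
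\item[(a)] If $G$ has a triple root, then its nodes form a single orbit.
\item[(b)] If $\xi_s$ are double roots in distinct orbits, then $c_i\pi_i\xi_s^i=\rho_s(\lambda_s-i)$ for $i\in\sigma$, where $\rho_s=-\theta^2G(\xi_s)$ and the $\lambda_s$ are distinct.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $y$ be the ratio of a node to the triple root. By \eqref{eq:lagrange}, $y^i=L(i)$ on $\sigma$ with $L$ affine. By Rolle's theorem, $|y|^{2i}=|L(i)|^2$ has at most three real solutions unless $|y|=1$ and $L$ is constant. Hence $y^g=1$.

(b) This is \eqref{eq:lagrange}. The polynomials $L$ of two nodes are proportional only if the nodes lie in the same orbit.
\end{proof}

\begin{definition}
Let $\sigma$ have $r+2$ points. Consider the $2r$ equations $G\equiv0\bmod h^2$, in the unknowns $G\in\C^\sigma$ and $h$ monic of degree $r$ with $h(0)\ne0$. We call $\sigma$ \emph{exceptional} if it is primitive and no solution has $G$ of full support. We call $\sigma$ \emph{regular} if some proper solution has $G$ of full support.
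\end{definition}

A solution is proper if the roots of $h$ are distinct double roots of $G$ and the evaluations at them are independent on $\C^\sigma$. So every three-point set is regular. By Lemma~\ref{lem:four}(a), so is every primitive four-point set that is not exceptional.

By \cite{DHT}, the exceptional four-point sets are the translates of
\[\{0,1,2,3\},\quad\{0,1,2,4\},\quad\{0,2,3,4\},\quad\{0,2,3,6\},\quad\{0,3,4,6\}.\]
Squaring a general cubic shows that the five-point sets of length at most $6$ are exceptional, apart from the translates of $\{0,1,2,5,6\}$, $\{0,1,3,5,6\}$ and $\{0,1,4,5,6\}$. Theorem~\ref{thm:finite} shows that, up to translation, there are finitely many exceptional sets of each cardinality.

Lemma~\ref{lem:quad} applies in two situations.

\begin{definition}\label{def:sporadic}
A \emph{sporadic quadrinomial} is a polynomial $G$ with four terms, together with three double roots in distinct orbits. Take $\lambda$ from Lemma~\ref{lem:four}(b). For $k\in Z$ write $[x^k]=a_k\one+b_k\lambda$, and put $\nu_k=a_k+kb_k$.
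\end{definition}

Here \eqref{eq:nu} holds, because $[P]=0$ gives $\sum a_kp_k=0$. The set $Z'$ consists of the $k$ for which $[x^k]$ is proportional to $\lambda-k\one$. It contains the support of $G$.

The argument with triangles in the next lemma comes from \cite{ESV} and \cite[Section 2]{EVY}.

\begin{lemma}\label{lem:triangle}
Let $G$ be a trinomial with nonzero constant term and distinct double roots $1=\zeta_1,\zeta_2,\zeta_3$, which generate a group of order $d$. Suppose that $j\in\cA$ and that $\lambda=(\zeta_s^j)_s$ has distinct entries. Then \eqref{eq:nu} holds, with
\begin{equation}\label{eq:ZZ}
Z=\cA\cap\big(d\Z\cup(j+d\Z)\big),\qquad Z'=\cA\cap\big(d\Z\cup\{j\}\big).
\end{equation}
\end{lemma}

\begin{proof}
The $\rho_s$ are equal, and we may take them to be $1$. Let $k\in Z$ with $d\nmid k$. Then a nonconstant complex affine map sends the triangle $(\zeta_s^j)_s$ to $(\zeta_s^k)_s$. It preserves the unit circle and fixes $1$, so it is the identity and $k\equiv j\bmod d$. Now take $\nu_k=0$ for $k\equiv0$ and $\nu_k=k-j$ for $k\equiv j$.
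\end{proof}

\subsection{The nine types}

Fix a cell $\sigma$. Below, $d$ and $e$ denote divisors of $g$ greater than $1$. Put
\[m_d=\min\{u_k: d\nmid k\},\qquad M_d=\{k: d\nmid k,\ u_k=m_d\}.\]
A hidden tie in the sense of \cite{DHT} is the condition $|M_d|\ge2$. Given $Z'\subset Z\subset\cA$, we say that there is a \emph{quadratic tie} if the minimum of the list
\[(u_k)_{k\notin Z},\qquad(2u_k)_{k\in Z\setminus Z'}\]
is attained at least twice.

\begin{definition}\label{def:types}
The cell $\sigma$ has one of the following types if the stated condition holds for some choice of the data in it.
\begin{itemize}
\item[I.] $|\sigma|=3$.
\item[II.] $|\sigma|=4$ and $\sigma$ is not exceptional.
\item[III.] $|\sigma|=3$ and $|M_d|\ge2$.
\item[IV.] $|\sigma|=5$ and $\sigma$ is not exceptional.
\item[V.] $|\sigma|=4$ and $|M_d|\ge2$, excluding the case where $g=2$ and $\sigma/2$ is exceptional.
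\item[VI.] $|\sigma|=3$, $e\mid d$, $m_d<m_e$, $|M_d|\ge2$ and $|M_e|\ge2$.
\item[VII.] $|\sigma|=3$ and $M_d$ consists of three points that are pairwise incongruent modulo $d$.
\item[VIII.] $|\sigma|=3$, $|M_d|\ge2$, and $j\in M_d\subset j+d\Z$ with $d\nmid 2j$; moreover there is a quadratic tie for the sets \eqref{eq:ZZ}.
\item[S.] $\sigma$ is the support of a sporadic quadrinomial, and there is a quadratic tie for its sets $Z,Z'$.
\end{itemize}
\end{definition}

\begin{example}
For $f=(x^3+t^3x^2+tx-1)^2$ we have $w=(0,1,2,0,1,3,0)$. The cell $\{0,3,6\}$ has type VIII, with $d=3$, $M_3=\{1,4\}$ and $j=1$. The list is $(u_2,u_5,2u_4)=(2,3,2)$, so the quadratic tie is $u_2=2u_4$.
\end{example}

\begin{remark}\label{rem:sporadic}
Let $n\ge6$. A primitive four-point set $\sigma\subset\cA$ is the only marked cell of some point of $\T(Sev_n^3)$ if and only if it supports a sporadic quadrinomial. Necessity follows by passing to residues and using Lemma~\ref{lem:four}(a).

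For the converse, note that $Z$ contains no three consecutive integers, by Vandermonde. So two indices lie outside $Z$. Give them the same small height, choose the other heights generally, and apply Theorem~\ref{thm:three}.
\end{remark}

\section{Necessary conditions}\label{sec:nec}

\begin{lemma}\label{lem:tie}
Let $r\in\{2,3\}$. Suppose that $f=G+\e$ has nodes $x_1,\dots,x_r$ whose residues are distinct, lie in one orbit, and have multiplicity $r$ as roots of $G$. Then $|M_d|\ge2$, where $d$ is the order of the ratio of some two of these residues.
\end{lemma}

\begin{proof}
Write $x_s=\zeta_sy_s$, where $\zeta_s^g=1$ and the $y_s$ have the same residue. Put $f_s(y)=f(\zeta_sy)$. Suppose the conclusion fails. Then for $s\ne s'$ the difference $f_{s'}-f_s$ has exactly one coefficient of minimal valuation. Since $y_s$ is a node of $f_s$, we get $f_{s'}(y_s)\ne0$ and $f_{s'}'(y_s)/f_{s'}(y_s)\in\cO$.

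Expand this logarithmic derivative as a sum over the roots of $f_{s'}$. The roots that do not have the residue of $y_s$ contribute elements of $\cO$. For $r=2$ we obtain $2/(y_s-y_{s'})\in\cO$, which is false.

For $r=3$, let $y_{s'}^*$ be the remaining root of $f_{s'}$ with this residue. Then
\[\frac2{y_s-y_{s'}}+\frac1{y_s-y_{s'}^*}\in\cO ,\]
so $y_s-y_{s'}$ has the same leading term as $\frac23(y_{s'}^*-y_{s'})$. Taking $s'=1$ gives $\val(y_3-y_2)>\val(y_1-y_2)$. Taking $s'=2$ shows that these two valuations are equal, a contradiction.
\end{proof}

\begin{theorem}\label{thm:nec}
The vectors $w$ described in Theorem~\ref{thm:three} include a dense subset of $\T(Sev_n^3)$.
\end{theorem}

\begin{proof}
Consider the finitely many linear forms in $w$ that express the collinearity of three points or the equality of two heights. Let $w\in\T(Sev_n^3)$ be a rational point at which the vanishing forms have rank at most three. Such points are dense. Choose $f$ with valuation vector $w$ that is divisible by the square of a cubic $h$, and distribute the roots of $h$ among the cells.

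A cell with one root has at least three points. A cell with two roots either has at least four points, or has three points and type III by Lemma~\ref{lem:tie}. If it has exactly four points, it is not exceptional. The marked points impose independent linear conditions, and by Lemma~\ref{lem:indep} a tie is independent of them. So if the roots belong to more than one cell, we are in one of the first two cases of the theorem.

Suppose that all three roots belong to one cell $\sigma$. Then $|\sigma|\le5$, and if $|\sigma|=5$ the cell has type IV. Otherwise $G$ has no root of multiplicity four, so the three residues are distinct.

\emph{Four points.} If the residues lie in distinct orbits, they are double roots by Lemma~\ref{lem:four}(a), and $G$ is sporadic. The series $\Psi$ of Lemma~\ref{lem:quad} vanishes at $\e$, so none of its terms can be dominant. This is a quadratic tie, and $\sigma$ has type S.

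Suppose instead that two residues lie in one orbit. Either they are double roots, or they are triple roots and the third residue lies in the same orbit. In both cases Lemma~\ref{lem:tie} gives $|M_d|\ge2$ for some $d$. If $g=2$, the residues meet two orbits, so $\sigma/2$ is not exceptional. Thus $\sigma$ has type V.

\emph{Three points.} After rescaling, the residues are $g$-th roots of unity $1=\zeta_1,\zeta_2,\zeta_3$. Let $d$ be the order of the group they generate. Let $v_k$ be the class of $(\zeta_s^k)_s$ in $\C^3/\C\one$. It is zero exactly when $d\mid k$.

By \eqref{eq:diff}, the $v_k$ with $k\in M_d$ satisfy a linear relation in which every coefficient is nonzero. Also $|M_d|\le3$ by the choice of $w$. So either there are three of these vectors and no two are parallel, which gives type VII, or they are all parallel and $|M_d|\ge2$. In the latter case pick $j\in M_d$.

Suppose that $\zeta_s^j=\zeta_{s'}^j$ for some $s\ne s'$, and let $e$ be the order of $\zeta_s/\zeta_{s'}$. Then $e$ divides every element of $M_d$, so $m_d<m_e$. Lemma~\ref{lem:tie} gives $|M_e|\ge2$, and $\sigma$ has type VI.

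Otherwise the three numbers $\zeta_s^j$ are distinct, so $d\nmid2j$. Lemma~\ref{lem:triangle} gives $M_d\subset j+d\Z$. Lemma~\ref{lem:quad}, with $\{i,i'\}=\{0,j\}$, gives a quadratic tie. So $\sigma$ has type VIII.
\end{proof}

\section{Sufficient conditions}\label{sec:suf}

Tropical varieties are closed. We may therefore perturb $w$ while keeping the given cells and the required ties, and assume that $w$ is rational and otherwise general.

\subsection{Cones of the secondary fan}

The use of Chebyshev polynomials to split a degenerate singularity into nodes is borrowed from Shustin \cite{Sh}.

\begin{proposition}\label{prop:secondary}
Let $\sigma_1,\dots,\sigma_m$ be distinct marked cells of $\Pi_w$, each of which is regular or not primitive. Then $w\in\T(Sev_n^\delta)$, where $\delta=\sum(|\sigma_s|-2)$.
\end{proposition}

\begin{proof}
Put $c_k=t^{w_k}y_k$, where $y_k$ is an unknown if $k$ is a marked point of some $\sigma_s$, and $y_k=1$ otherwise. For each of these cells $\sigma$ we write equations that produce $r=|\sigma|-2$ nodes belonging to $\sigma$.

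If $\sigma$ is regular, we impose $f\equiv0\bmod h^2$ with $h$ unknown. At $t=0$ this becomes $G\equiv0\bmod h^2$, with both end coefficients of $G$ equal to $1$. Rescaling a proper solution gives an isolated solution with all $y_k\neq0$.

Otherwise $g>1$, and by Lemma~\ref{lem:indep} we may assume that $M_g=\{k\}$. Let $\tau^{r+1}=t^{u_k}$, and let $F$ be the part of $f$ with exponents in $g\Z$. Introduce unknowns $\xi,a_0,\dots,a_{r-1}$. The first group of equations says that the Taylor coefficients of $F(\xi(1+X))$ in degrees $0,\dots,r$ are
\[\tau^{r+1}a_0,\ \tau^ra_1,\ \dots,\ \tau^2a_{r-1},\ 0 .\]
At $t=0$ this means that $\xi$ is a root of $G$ of multiplicity $r+1$. By \eqref{eq:lagrange}, there is an isolated solution for $\xi$ and the marked coefficients, with all of them nonzero.

Let $\zeta^g=1$. Modulo the first group of equations, $\tau^{-r-1}f(\zeta\xi(1+\tau z))$ has integral coefficients, and at $t=0$ it becomes
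\[P(z)+\gamma\zeta^k,\qquad P=\kappa z^{r+1}+\sum_{j<r}a_jz^j,\qquad\kappa\gamma\ne0 .\]
Fix $\zeta_0$ with $\zeta_0^g=1$ and $\zeta_0^k\ne1$. Choose the $a_j$ so that $P=\alpha T_{r+1}(\beta z)+\alpha'$, where $T_{r+1}$ is the Chebyshev polynomial and the critical values of $P$ lie in $\{-\gamma,-\gamma\zeta_0^k\}$. Each of the $r$ distinct critical points of $P$ is then a double root for $\zeta=1$ or for $\zeta=\zeta_0$.

The second group of equations requires these $r$ double roots, with their positions as further unknowns. At $t=0$ its Jacobian with respect to the $a_j$ and the positions is invertible, by Vandermonde.

At $t=0$, the equations of the regular cells and the first groups involve disjoint sets of unknowns. Once these are solved, so do the second groups. Hence the whole system has an isolated zero, and Lemma~\ref{lem:lift}(a) applies.
\end{proof}

This covers three cells of type I, and a cell of type I together with one of type II.

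\subsection{Types III, VI, VII, VIII and S}

\begin{proposition}\label{prop:ties}
Suppose that $\Pi_w$ has a cell $\sigma$ of type VI, VII, VIII or S, or a cell $\sigma$ of type III and another cell $\sigma'$ of type I. Then $w\in\T(Sev_n^3)$.
\end{proposition}

\begin{proof}
When $|\sigma|=3$, let $\zeta$ be a primitive $d$-th root of unity.

\emph{Type III.} Consider the leading coefficients $\bar c_k$ of $f$, together with double roots $\xi,\xi'$ of the trinomials of $\sigma$ and $\sigma'$. By \eqref{eq:lagrange}, these data form a coset $W$ of a subtorus. By Lemma~\ref{lem:indep}, the monomials $\bar c_k\xi^k$ with $k\in M_d$ are pairwise nonproportional on $W$. So $\sum_{k\in M_d}(\zeta^k-1)\bar c_k\xi^k$ has a zero on $W$ and does not vanish identically there. At such a zero, apply Lemma~\ref{lem:lift}(a) to the series $V_\xi$, $V_{\xi'}$ and $t^{-m_d}(V_{\zeta\xi}-V_\xi)$.

\emph{Types VI and VII.} Let $G$ have a double root at $1$, and solve $V_1=0$ for $\e_0$. For type VI let $\zeta'$ have order $e$. For type VII let $\zeta'=\zeta^2$. By \eqref{eq:diff}, the initial forms of $V_\zeta-V_1$ and $V_{\zeta'}-V_1$ are linear.

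For type VI they are binomials in disjoint variables. For type VII they are two forms in three variables, and all their $2\times2$ minors are nonzero because the numbers $\zeta^k+1$, $k\in M_d$, are distinct. In both cases they have a proper zero in the torus.

\emph{Types VIII and S.} Apply Lemma~\ref{lem:quad}. For type VIII use the roots $1,\zeta,\zeta^2$ and $\{i,i'\}=\{0,j\}$. For type S take $i,i'\in\sigma$. Because of the quadratic tie, the initial form of $\Psi$ is nonzero and is not a monomial. So $\Psi$ has a zero with the prescribed valuations.

For type VIII we must still check that $\val\e_j=m_d$. The equation $V_\zeta=V_1$ gives $\e_j=-\sum_{k\in M_d\setminus j}\e_k$ up to terms of larger valuation. For general $w$ there are two cases. Either this sum has one term, or it has two terms $k,l$ and they form the quadratic tie. In the second case the leading coefficients satisfy $(k-j)\bar\e_k+(l-j)\bar\e_l=0$, so they do not cancel in the sum.
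\end{proof}

\subsection{Type V}

We first show how to deform three triple roots into nodes.

\begin{lemma}\label{lem:cusp}
Let $G\in\cO[x^{\pm1}]$ have distinct triple roots $\xi_1,\xi_2,\xi_3\in\C^*$, with each $\theta^3G(\xi_s)$ a unit. Put $\{P\}=(P(\xi_s)/\theta^3G(\xi_s))_s$. Let $B$ be a monomial such that the residue $\lambda$ of $\{B\}$ has distinct entries. Let $0\ne\tau\in\m$, and let $R\in\tau^2\cO[x^{\pm1}]$ satisfy $\{R\}\in\tau^3\cO^3$. Let $\beta$ and $\gamma$ be the residues of $\tau^{-2}\{\theta R\}$ and $\tau^{-3}\{R\}$. Assume that
\begin{itemize}
\item[(i)] $\beta=0$ and $\gamma\notin\langle\one,\lambda\rangle$, or
\item[(ii)] $\gamma=0$ and $\beta\in\langle\one,\lambda\rangle\setminus\C\one$.
\end{itemize}
Then there are $a,b,b'\in\cO$ such that $f=G+R+\tau^2a\,\theta^2G+\tau^3(b\,\theta^3G+b'B)$ has nodes with residues $\xi_1,\xi_2,\xi_3$.
\end{lemma}

\begin{proof}
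At $t=0$, the function $\tau^{-3}f(\xi_s(1+\tau z))/\theta^3G(\xi_s)$ becomes
\[z^3/6+(\beta_s+a)z+\gamma_s+b+b'\lambda_s .\]
It has a multiple root at $p_s$ exactly when $\beta_s+a=-p_s^2/2$ and $\gamma_s+b+b'\lambda_s=p_s^3/3$. By Lemma~\ref{lem:lift}(a), we need an isolated solution of these six equations. Eliminating $b$ and $b'$ replaces the second three by $(p_s^3/3-\gamma_s)_s\in\langle\one,\lambda\rangle$.

In case (i), the first three equations define four lines. On the line $(p,p,-p)$ the remaining condition sets $p^3$ equal to a nonzero constant. This gives an isolated solution.

In case (ii), the $p_s^2$ are distinct, and together with $\one$ they span $\langle\one,\lambda\rangle$. The condition becomes $\det(1,p_s^2,p_s^3)=0$, that is, $p_1p_2+p_1p_3+p_2p_3=0$. The product of the four expressions $p_1p_2\pm p_1p_3\pm p_2p_3$ is a polynomial in the $p_s^2$, and hence in $a$. It has degree exactly four in $a$, since its value at $(1,1,1)$ is $-3$. So the solution set is finite and nonempty.
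\end{proof}

\begin{proposition}\label{prop:V}
If $\Pi_w$ has a cell $\sigma$ of type V, then $w\in\T(Sev_n^3)$.
\end{proposition}

\begin{proof}
Write $M_d=\{j,j'\}$. Suppose first that $\sigma/g$ is not exceptional. Choose $G$ with double roots $1$ and $\xi$ in distinct orbits, and solve $V_1=V_\xi=0$ for two coefficients on $\sigma$. For $\zeta$ of order $d$, the initial form of $V_\zeta-V_1$ is a binomial, and we are done.

Otherwise $g\ge3$. Let $G$ have a triple root at $1$. By Weierstrass preparation, near $1$ the function $G+\e$ is a unit times $(x-x_0)^3+a(x-x_0)+b$, where $x_0,a,b$ are power series in $\e$. The linear part of $b$ is a nonzero multiple of $\e(1)$. We can solve $a=-3p^2$ and $b=2p^3$ for two coefficients on $\sigma$, with $p$ a new variable. This produces a node with residue $1$.

At another $g$-th root of unity $\zeta$, the corresponding series are $a+A_\zeta$ and $b+B_\zeta$. As in \eqref{eq:diff}, both $A_\zeta$ and $B_\zeta$ lie in the ideal generated by the $\e_k$ with $\zeta^k\ne1$. The initial form $\bar B_\zeta$ of $B_\zeta$ is a nonzero multiple of $\sum(\zeta^k-1)\e_k$, summed over the $k$ of least height with $\zeta^k\ne1$. There is a node with residue $\zeta$ exactly when the discriminant
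\[\Delta_\zeta=27B_\zeta(4p^3+B_\zeta)+108p^4A_\zeta-36p^2A_\zeta^2+4A_\zeta^3\]
vanishes. For any positive weight of $p$, only the first summand contributes to the initial form.

Suppose that we can choose $\zeta,\zeta'$ so that $\bar B_\zeta$ is a binomial and $\bar B_{\zeta'}$ is not proportional to it. Give $p^3$ the weight of $\bar B_{\zeta'}$. Then a point of the torus with $\bar B_\zeta=0$ and $4p^3+\bar B_{\zeta'}=0$ is a proper zero of the initial forms of $\Delta_\zeta$ and $\Delta_{\zeta'}$, and we are done.

If $M_g\ne M_d$, then $M_g$ is a single point, and we take $\zeta$ of order $d$ and $\zeta'$ of order $g$. If $M_g=M_d$, we take $\zeta$ of order $g$ and $\zeta'=\zeta^2$. This choice works unless $j\equiv j'$ and $2j\not\equiv0\pmod g$.

In this last case we use Lemma~\ref{lem:cusp}, with roots $1,\zeta,\zeta^2$ and $B=x^j$. Put $c_k=t^{u_k}$ for $k\notin\sigma\cup\{j\}$. Choose the coefficients on $\sigma$ to be units such that the part of $f$ with exponents in $g\Z$ has a triple root at $1$. Call this part $G$, and call the rest $R$.

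Choose $c_j$ so that the part $R_j$ with exponents in $j+g\Z$ vanishes at $1$. Then both $c_j$ and $\theta R_j(1)$ have valuation $u_j$. Let $l$ have least height among the indices not congruent to $0$ or $j$. Put $\tau=t^\eta$, where $\eta=\min(u_j/2,\,u_l/3)$.

If $u_l/3<u_j/2$, then (i) holds, since $1,\zeta^j,\zeta^l$ are distinct. If $u_j/2<u_l/3$, then (ii) holds. As $3\eta>u_j$, the correction terms do not change the valuation of any coefficient.
\end{proof}

\subsection{Type IV}

\begin{proposition}\label{prop:IV}
If $\Pi_w$ has a cell $\sigma$ of type IV, then $w\in\T(Sev_n^3)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:secondary}, we may assume that $\sigma$ is primitive and not regular. Lemma~\ref{lem:five} then gives a sporadic quadrinomial with $Z'=\sigma$. In the notation of Definition~\ref{def:sporadic}, we have $[x^i]=b_i(\lambda-i\one)$ for $i\in\sigma$.

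Put $G=\sum_{i\in\sigma}x^i/(b_i\pi_i)$. By Lagrange interpolation, $[G]=[\theta G]=[\theta^2G]=0$ and $[\theta^3G]=-\one$. So Lemma~\ref{lem:cusp} applies to $G$, with $\{P\}=-[P]$ and $B=x^i$ for any $i\in\sigma$.

For $k\in Z\setminus\sigma$, let $P_k$ be $x^k$ plus terms supported on $\sigma$, chosen so that $[P_k]=0$. For $k\notin Z$, let $P_k=x^k$. Put $R=\sum_{k\notin\sigma}t^{u_k}P_k$ and $\tau=t^\eta$. Here $\eta$ is the least of the numbers $u_k/3$ for $k\notin Z$ and $u_k/2$ for $k\in Z\setminus\sigma$.

This minimum is attained at a single index $k$. If $k\notin Z$, then (i) holds. If $k\in Z\setminus\sigma$, then $\nu_k\ne0$, and (ii) holds by \eqref{eq:nu}.
\end{proof}

This completes the proof of Theorem~\ref{thm:three}.

\section{Exceptional configurations}\label{sec:exc}

\begin{theorem}\label{thm:finite}
For each $\delta\ge1$, all but finitely many primitive sets with $\delta+2$ points, up to translation, are regular.
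\end{theorem}

We obtain a long set as a perturbation of a limit problem about entire functions. Let $E$ be a finite-dimensional space of entire functions, and let $L_1,\dots,L_\delta$ be linear operators on $E$. Their \emph{nodal system} is
\[(L_sF)(z_s)=(L_sF)'(z_s)=0\qquad(s=1,\dots,\delta),\]
in the unknowns $F\in E$ and $z_s\in\C$. We build proper zeros one node at a time.

\begin{lemma}\label{lem:add}
Let $E=E'\oplus\C b$. Suppose that the first $\delta-1$ pairs of equations, restricted to $E'$, have a proper zero with $F=F^0$. For a sequence $T\to\infty$, write the elements of $E$ as $F+\e_T(F,\alpha)\,b$, where $F\in E'$, and $\e_T$ is linear, invertible in $\alpha$, and tends to $0$.

Suppose that for suitable $L_\delta$ and a suitable affine coordinate $u$, both depending on $T$, a scalar multiple of $L_\delta(F+\e_Tb)$ converges locally uniformly to $A_F(u)+\alpha B(u)$. Suppose also that $-A_{F^0}/B$ is nonconstant and has a critical point with $B\ne0$ and critical value $\alpha_0$. Then for large $T$ the nodal system has proper zeros, with $(F,\alpha)\to(F^0,\alpha_0)$.
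\end{lemma}

\begin{proof}
The first $\delta-1$ pairs of the limit system do not involve $(\alpha,u)$. For $F=F^0$, the last pair has an isolated zero. So the limit system has a proper zero, and Lemma~\ref{lem:lift}(b) applies.
\end{proof}

Write $\partial$ for differentiation.

\begin{lemma}\label{lem:heat}
Let $2\le k\le m$, and let $E$ be the space of polynomials of degree at most $m$. There are real numbers $r_1,\dots,r_{m-1}$ such that the nodal system of the operators $\exp(r_s\partial^k)$ has a proper zero with $\deg F=m$.
\end{lemma}

\begin{proof}
For $m=k$, take a monic $F$ with distinct real roots. Then $\exp(r\partial^k)F=F+k!\,r$. Choose the $r_s$ to cancel the $k-1$ real critical values. The Jacobian has full rank by Vandermonde.

For $m>k$, use induction and Lemma~\ref{lem:add}, with $b=z^m$, $\e_T=\alpha/T$, $r_{m-1}=T^k$ and $z=Tu$. Put $H=\exp(\partial^k)u^m$. After division by $T^{m-1}$, the limit function is $aH'/m+\alpha H$, where $a$ is the coefficient of $z^{m-1}$ in $F$.

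The polynomial $H$ has no term in $u^{m-1}$ and differs from $u^m$, so it has $q\ge2$ distinct roots. The rational function $H'/H$ has degree $q$, simple poles, and a simple zero at infinity. Of its $2q-2$ critical points, at most $q-2$ lie over $0$. So it has a finite nonzero critical value. This gives $\alpha_0\ne0$, and hence degree exactly $m$.
\end{proof}

\begin{lemma}\label{lem:cluster}
Let $E$ be the space of functions $\sum_\omega P_\omega(z)e^{\omega z}$ with $\deg P_\omega\le d_\omega$, where $\omega$ runs over a finite set of at least two real numbers and some $d_\omega$ is positive. Let $\dim E=\delta+2$. Then the nodal system with all $L_s=\mathrm{id}$ has a proper zero in which $\deg P_\omega=d_\omega$ for every $\omega$.
\end{lemma}

\begin{proof}
We use induction on $\delta$. Select a frequency as follows.
\begin{itemize}
\item[(a)] Suppose that $\sum d_\omega=1$, with $d_{\omega^*}=1$, and that at least two frequencies lie on the same side of $\omega^*$. Select the outermost one on that side.
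\item[(b)] Otherwise, select the largest frequency for which $d_\omega$ is maximal.
\end{itemize}
Multiplying by an exponential, we may assume that the selected frequency is $0$. Put $d=d_0$ and $b=z^d$, and let $E'$ be spanned by the other functions $z^je^{\omega z}$. Either $E'$ satisfies the hypotheses, or it is spanned by two or three exponentials. In all cases it has a proper zero $F^0$ with all leading coefficients nonzero.

For real $v$ put
\[\eta=\eta(v)=\max_{\omega\ne0}(d_\omega+v\omega),\qquad z_T=\sqrt{-1}\,T+v\log T .\]
Let $T\to\infty$ along a sequence on which every $e^{\sqrt{-1}\,\omega T}$ converges. Then $T^{-\eta}\sum_{\omega\ne0}P_\omega(z)e^{\omega z}$, evaluated at $z=z_T+u$, converges to an exponential sum $A(u)$. For $F=F^0$, its frequencies are exactly those that attain the maximum $\eta$.

We now choose $v$. In case (a), let $\omega_1$ be the frequency next to $0$, and solve $1+v\omega^*=v\omega_1$. Then $\eta<0$, and $A$ has the two frequencies $\omega^*$ and $\omega_1$.

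In case (b), we have $\eta(v)<d$ for small $v>0$. If $\eta$ takes the value $d-2$, choose such a $v$. If not, then $\eta>d-2$ everywhere, and we choose $v$ to minimize $\eta$. Then $A$ has frequencies of both signs. In every case $\eta<d$.

Let $P_0$ be the polynomial part of $F\in E'$, which is zero in case (a). Put
\[\e_T=\big(\alpha T^\eta-P_0(z_T)\big)/z_T^d,\qquad Q=P_0+\e_Tz^d .\]
Then $\e_T\to0$ and $Q(z_T)=\alpha T^\eta$. In case (b), we have $Q'(z_T)=-az_T^{d-2}+o(T^\eta)$, where $a$ is the coefficient of $z^{d-1}$ in $P_0$. The higher derivatives are $o(T^\eta)$. So the limit function is $\alpha+\beta u+A(u)$. At $F^0$ we have $\beta\ne0$ in case (b) with $\eta=d-2$, and $\beta=0$ otherwise.

Let $\gamma\in\C\cup\{\infty\}$ be the limit of $T^{-\eta}P_0(z_T)$ at $F^0$. By Lemma~\ref{lem:add}, it suffices to find a critical value $\alpha_0\ne\gamma$ of $-\beta u-A(u)$. The condition $\alpha_0\neq\gamma$ ensures that $\e_T\ne0$.

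If $\beta\ne0$, then $\gamma=\infty$. The exponential sum $\beta+A'$ has at least two terms, so it has a zero by Hadamard's theorem.

If $\beta=0$, put $\varphi=A+\gamma$, or $\varphi=A$ when $\gamma=\infty$. The extreme frequencies of $\varphi$ are distinct and nonzero. Suppose that $\varphi$ has no nonzero critical value. Then $\varphi/\varphi'$ is entire of finite order. It tends uniformly to two different finite limits as $\operatorname{Re}u\to\pm\infty$. By the Phragm\'en--Lindel\"of principle it is bounded, and hence constant, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $\{0=j_{1,\nu}<\dots<j_{\delta+2,\nu}=N_\nu\}$ be primitive sets with $N_\nu\to\infty$. We must show that infinitely many of them are regular.

It suffices to find a proper zero of $G(x_s)=G'(x_s)=0$, $s=1,\dots,\delta$, with $G$ of full support and $x_s\neq0$. Indeed, the $x_s$ are then distinct, since otherwise a subset of codimension at most $2\delta-1$ of the zero set would pass through the point. Passing to a subsequence, we may assume that $\omega_{i,\nu}=j_{i,\nu}/N_\nu$ converges to some $\omega_i$. Note that $\omega_1=0$ and $\omega_{\delta+2}=1$.

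\emph{Case 1: two of the $\omega_i$ coincide.} Put $x=e^{z/N_\nu}$. Within each group of exponents with a common limit $\omega$, replace the functions $e^{\omega_{i,\nu}z}$ by their successive divided differences in the exponent. These converge to the functions $z^le^{\omega z}/l!$. So Lemmas~\ref{lem:cluster} and~\ref{lem:lift}(b) give proper zeros for large $\nu$.

In each group, the coefficient of the top divided difference has a nonzero limit. Its contribution to each monomial of the group dominates the other contributions, because each additional factor in the denominator tends to zero. Hence $G$ has full support.

\emph{Case 2: the $\omega_i$ are distinct.} By a diagonal argument, we may assume that each vector of $\Z^{\delta+2}$ is either orthogonal to $(j_{i,\nu})_i$ for all large $\nu$, or for no large $\nu$. The vectors of the first kind form a saturated lattice $\Lambda$.

The real space $\Lambda^\perp$ contains $(j_{i,\nu})_i$ for all large $\nu$. These vectors are primitive and unbounded, so $\dim\Lambda^\perp\ge2$. Choose $\phi\in\Lambda^\per{}$ not proportional to $(\omega_i)$. Since $\phi_1=0$, we can write $\phi_i=q(\omega_i)$ for a real polynomial $q$ of degree $k$, with $2\le k\le\delta+1$. Let $q_k$ be its leading coefficient.

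Let $E$ be spanned by the functions $e^{\omega_iz}$. For a polynomial $P$ of degree at most $\delta+1$ and for $\tau\in\C^*$, let $\iota_\tau P$ be the element of $E$ that has the same jet of order $\delta+1$ at $0$ as $P(z/\tau)$. As $\tau\to0$,
\[(\iota_\tau P)(\tau u)\to P(u),\qquad\iota_\tau^{-1}\circ\tau\partial\circ\iota_\tau\to\partial .\]
Take the numbers $r_s$ of Lemma~\ref{lem:heat}, with $m=\delta+1$. Let $\tau\to0$ with $\tau^k$ purely imaginary, and define real numbers $t_s$ by $\sqrt{-1}\,q_kt_s=r_s\tau^k$. Under $\iota_\tau$, the operators $L_s=\exp(\sqrt{-1}\,t_sq(\partial))$ converge to $\exp(r_s\partial^k)$. So for small $\tau$ their nodal system has a proper zero $F=\sum c_ie^{\omega_iz}$.

Up to scale, $F$ tends to the element of $E$ that vanishes to order $\delta+1$ at $0$. The coefficients of that element are $1/\prod_{l\ne i}(\omega_i-\omega_l)$. We may therefore fix $\tau$ such that all $c_i\ne0$.

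By the definition of $\Lambda$ and Weyl's criterion, the circles $\{(\zeta^{j_{i,\nu}})_i:|\zeta|=1\}$ equidistribute in the torus $\exp(\sqrt{-1}\,\Lambda^\perp)$. So there are $\zeta_{s,\nu}$ with $\zeta_{s,\nu}^{j_{i,\nu}}\to e^{\sqrt{-1}\,t_s\phi_i}$ for all $i$ and $s$. For $G=\sum c_ix^{j_{i,\nu}}$ we then have
\[G(\zeta_{s,\nu}e^{z/N_\nu})\longrightarrow(L_sF)(z),\]
locally uniformly in $(c,z)$. Lemma~\ref{lem:lift}(b) now gives the required proper zero.
\end{proof}

To deduce Theorem~\ref{thm:all}, take $N(m)$ larger than the length of every primitive $m$-point set that is not regular, and apply Proposition~\ref{prop:secondary}.

\appendix

\section{Families of pentanomials with three nodes}

The first step of the next proof is a case of a finiteness result in \cite[Section 2]{EVY}, which we reprove with valuations. The uses of M\"obius functions and of Rolle's theorem also follow that paper.

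\begin{lemma}\label{lem:five}
Let $\sigma\subset\cA$ be a primitive five-point set that is neither exceptional nor regular. Then some sporadic quadrinomial has $Z'=\sigma$.
\end{lemma}

\begin{proof}
There is an irreducible family of dimension at least three of polynomials with support $\sigma$ that are divisible by the square of a cubic. Those with a fourfold root form a family of dimension two. So for a general member the cubic has distinct roots $\xi_1,\xi_2,\xi_3$. Tangent vectors to the family vanish at the $\xi_s$, so the matrix $(\xi_s^i)_{s,\,i\in\sigma}$ has rank at most two.

We claim that the ratios of the $\xi_s$ are constant. Otherwise, in the function field of a curve, we have $Ab^i+Bc^i=1$ for all $i\in\sigma$, where $b=\xi_2/\xi_1$ and $c=\xi_3/\xi_1$ are not both constant. Primitivity gives $AB\ne0$. Choose a place $v$ with $(v(b),v(c))\ne(0,0)$.

At each of the five points of $\sigma$, the minimum of the three affine functions $0$, $v(Ab^i)$ and $v(Bc^i)$ is attained twice. So two of these functions coincide. After permuting the roots, we may assume that $v(A)=v(b)=0$ and $v(c)\ne0$. Then
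\[v(b^{i-j}-1)=\min\big(v(Bc^i),v(Bc^j)\big)\]
takes four finite values as $i\ne j$ run over $\sigma$. But $v(b^m-1)$ takes at most two finite values. This proves the claim.

It follows that the polynomials supported in $\sigma$ with nodes at three fixed points $\xi_s$ form a linear space of dimension at least two, which contains one of full support. Let $y=\xi_s/\xi_{s'}$ with $s\neq s'$. The vectors $(1),(i),(y^i),(iy^i)$ on $\sigma$ are then dependent. So $L'(i)y^i=L(i)$ on $\sigma$, for nonzero affine functions $L$ and $L'$.

If $L$ and $L'$ were proportional, $y^i$ would be constant on four points of $\sigma$, and by primitivity not on all five. A polynomial vanishing at $\xi_s$ and $\xi_{s'}$ could then not contain the fifth monomial. Hence $y^i$ is a nonconstant M\"obius function of $i\in\sigma$, and in particular it is injective.

Our linear space contains a nonzero polynomial with at most four terms. By this injectivity and \eqref{eq:lagrange}, it has exactly four terms, and the $\xi_s$ lie in distinct orbits. By Lemma~\ref{lem:four}(a) it is sporadic. The M\"obius functions above agree with those of Lemma~\ref{lem:four}(b) at four points, so they coincide with them. Thus $\sigma\subset Z'$.

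Finally, $|\xi_s|=|\xi_{s'}|$ forces $\lambda_s=\overline{\lambda_{s'}}$, which cannot hold for all three pairs. So some ratio has $|y|\ne1$. Every $k\in Z'$ satisfies
\[|y|^{2k}\,|\rho_{s'}(\lambda_{s'}-k)|^2=|\rho_s(\lambda_s-k)|^2 .\]
By Rolle's theorem this equation has at most five real solutions. Hence $Z'=\sigma$.
\end{proof}

\end{document}
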